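\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Hf}{H_f}
\newcommand{\Pf}{P_f}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Fock}{\mathscr{F}}
\newcommand{\core}{\mathscr{C}}
\newcommand{\Aux}{\mathscr{A}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SP}[2]{\langle #1\,|\,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
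\numberwithin{equation}{section}

\title[The anomalous magnetic moment in QED]{The anomalous magnetic
moment of the electron in no-pair and Pauli-Fierz models of quantum
electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study an electron in the quantized radiation field and in a weak
homogeneous magnetic field, using the relativistic no-pair model and the
semi- and non-relativistic Pauli-Fierz models. There is an ultra-violet
cut-off $\Lambda$, but no infra-red cut-off and no photon mass. We prove
that, as the magnetic field tends to zero, the energy and the dynamics
are governed by a Pauli operator with a renormalized mass and a
renormalized gyromagnetic ratio $g$. This holds for all values of the
fine-structure constant $e^2$ and of $\Lambda$ for which the electron at
rest is a spin doublet at a non-degenerate minimum of the mass shell.
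For every $\Lambda$ and small $e>0$ we verify this condition, prove that
$g>2$, and compute the leading term of $g-2$. In particular, a weak
magnetic field lowers the ionization threshold linearly in the field
strength.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Many low energy properties of matter coupled to photons have by now been
established without any infra-red regularization. In non-relativistic
quantum electrodynamics (QED) atoms have ground states \cite{BFS,GLL}.
A free electron has a renormalized mass at weak coupling
\cite{BCFS,Chen,FP}, and for a spinless electron this mass is known to
govern the motion in slowly varying electrostatic potentials
\cite{BCFFS}; see \cite{Fut} for recent work on its dependence on the
cut-off. For relativistic electrons, Lieb and Loss proved the stability
of a no-pair model \cite{LL}. Matte and Stockmeyer showed that in this
model, and in the semi-relativistic Pauli-Fierz model, the states of a
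hydrogen-like atom below the ionization threshold are exponentially
localized \cite{MS}. Their work led to the existence of ground states
\cite{KMS1,KMS2} and to the construction of the semi-relativistic mass
shell \cite{KM}.

The best known prediction of QED is missing from this list. The
radiation field should change the gyromagnetic ratio of the electron
from Dirac's value $2$ to a slightly larger number $g$ \cite{Sch}. For
non-relativistic QED there are perturbative calculations \cite{GK}, and
Panati, Spohn, and Teufel found a non-perturbative formula for $g$
\cite{PST}; see also \cite[Section~16.6]{Spohn}. Their derivation uses
space-adiabatic perturbation theory, which needs a spectral gap above
the mass shell, as in \cite{TS}. Photons are massless, and there is no
such gap. In the massless case the existence of dressed states in a
magnetic field has been studied in \cite{AFGG}. To our knowledge it has
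not been proved, in any of these models, that the response of the free
electron to a weak magnetic field is described by a number $g$.

In this article we prove this for the two relativistic models of
\cite{MS},
\begin{equation}\label{intro}
P^+(D-1+\Hf)P^+\qquad\text{and}\qquad |D|-1+\Hf ,
\end{equation}
and for the non-relativistic Pauli-Fierz operator. Here $D$ is the Dirac
operator coupled to the quantized field and to a homogeneous field of
strength $B$, $P^+$ is its positive spectral projection, and $\Hf$ is
the photon energy. Let $\Sigma(B)$ be the bottom of the spectrum, so
that $\Sigma(0)$ is the ionization threshold of \cite{MS} minus the rest
energy. Without photons $\Sigma(B)$ does not depend on $B$, because for
$g=2$ the Zeeman energy cancels the zero-point energy of the cyclotron
motion. With photons we obtain, for small $e>0$,
$$
\Sigma(B)=\Sigma(0)-\frac{g-2}{4m}\,B+o(B),\qquad g>2,
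$$
where $m$ is the renormalized mass. We also show that the dynamics on
the time scale $1/B$ converges to the Pauli equation with parameters $m$
and $g$. An electrostatic trap may be present, as it is in measurements
of $g-2$. In the no-pair model the existence of $m$ appears to be new as
well.

It is essential that $B$ tends to zero at fixed $e$. The effect is then
much smaller than the self-energy, and it is surrounded by the continuum
of soft photon states, so that perturbation theory gives no control. Our
substitute for a gap is the fact that a shift of the electron momentum
cannot lower the energy below its infimum. This yields a bound on the
velocity operator near the bottom of the spectrum, a form of the
oscillator strength sum rule. With this bound we construct correctors,
as in homogenization theory, and we show that low-lying states do not
lose their norm to soft photons. The non-locality of \eqref{intro} is
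handled by the commutator estimates of \cite{MS}. We also use
Fr\"ohlich's pull-through formula \cite{Fr}, a compactness argument of
G\'erard \cite{Ge}, and Luttinger's idea of computing the anomaly in the
lowest Landau level \cite{Lu}.

Two limitations should be stated. The derivation of the Pauli equation
needs no smallness assumption, but we verify its spectral hypothesis,
and determine the sign of $g-2$, only for small $e$. Moreover, the
models contain no positrons. The leading coefficient of $g-2$ stays
finite as $\Lambda\to\infty$, but it differs from Schwinger's value; see
Remark~\ref{rem-UV}.

\smallskip
\noindent{\em Plan of the article.}
Section~\ref{sec-main} contains the definitions and the main theorems.
In Section~\ref{sec-comm} we expand the Hamiltonians with respect to
non-commuting momenta. Soft photons are controlled in
Section~\ref{sec-soft}, the Pauli operator is derived in
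Section~\ref{sec-Pauli}, and weak coupling is treated in
Section~\ref{sec-weak}. Some integrals are evaluated in the appendix.

\section{Definition of the models and main results}\label{sec-main}

\noindent
We set $\hbar$, the speed of light, and the bare electron mass equal to
one. The fine-structure constant is $e^2$, where $e\ge0$. Photons above
the cut-off $\Lambda>0$ do not interact and are omitted. Thus $\Fock$ is
the bosonic Fock space over $L^2(\{|\kk|\le\Lambda\}\times\mathbb{Z}_2,dk)$,
where $k$ consists of a wave vector $\kk$ and a polarization label. We
write $\Omega$ for the vacuum, $a(k)$ for the annihilation operators,
$\omega=|\kk|$, and
$$
N=d\Gamma(1),\qquad \Hf=d\Gamma(\omega),\qquad \Pf=d\Gamma(\kk).
$$
Let $\nn(k)$ be real transversal polarization vectors, continuous off
the third axis. The quantized vector potential is
$$
A(x)=e\int G(k)\,\nn(k)\big(e^{-i\kk\cdot x}a^\dagger(k)
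+e^{i\kk\cdot x}a(k)\big)\,dk,\qquad G(k)=\frac1{2\pi\sqrt\omega}.
$$
The external one is $a_B(x)=\frac B2(-x_2,x_1,0)$, where $B\ge0$
includes the charge. In $L^2(\RR^3,\CC^2)\otimes\Fock$ we consider
$\dd=\sigma\cdot(-i\nabla+a_B+A(x))$, with the Pauli matrices
$\sigma_j$. For the Dirac matrices we choose the representation in which
\begin{equation}\label{Dirac}
D=\alpha\cdot(-i\nabla+a_B+A(x))+\beta
=\begin{pmatrix}0&1-i\dd\\1+i\dd&0\end{pmatrix}.
\end{equation}
Then $D^2=1+\dd^2$, and
$$
\sgn(D)=\begin{pmatrix}0&U^*\\U&0\end{pmatrix},\qquad
U=(1+i\dd)(1+\dd^2)^{-1/2}.
$$
The map $u\mapsto2^{-1/2}(u,Uu)$ is unitary onto the range of $P^+$.
Hence all three models are given by a sum of non-negative quadratic
forms,
\begin{equation}\label{def-H}
\HH_B=t(\dd^2)+(1-\tau)\Hf+\tau\,U^*\Hf U,
\end{equation}
with the following choices:
$$
\begin{array}{lll}
\text{non-relativistic (nr):}& t(s)=s/2,&\tau=0,\\
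\text{semi-relativistic (sr):}& t(s)=\sqrt{1+s}-1,&\tau=0,\\
\text{no-pair (np):}& t(s)=\sqrt{1+s}-1,&\tau=1/2.
\end{array}
$$
We put $\Sigma(B)=\inf\spec\HH_B$.

Given a triple $\xi$ of real numbers, or of operators in an auxiliary
Hilbert space, let $H(\xi)$ be defined by the right side of
\eqref{def-H} with
\begin{equation}\label{def-dxi}
\dd=\dd(\xi)=\sigma\cdot(\xi-\Pf+A),\qquad A:=A(0).
\end{equation}
For $P\in\RR^3$, the operator $H(P)$ in $\CC^2\otimes\Fock$ is the fiber
of $\HH_0$ at total momentum $P$. Its infimum $E(P)=\inf\spec H(P)$ is
the mass shell, a radial function. For $B>0$, let $\mathcal{U}_B$ be
$e^{ix\cdot\Pf}$ followed by the unitary dilation that replaces $x$ by
$x/\sqrt B$. Then
\begin{equation}\label{fiber}
\mathcal{U}_B\HH_B\mathcal{U}_B^*=H(\sqrt B\,\Pi),\qquad
\Pi=-i\nabla+a_1,\qquad[\Pi_1,\Pi_2]=-i.
\end{equation}

The next hypothesis says that the electron is a particle of spin $1/2$
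and finite mass whose energy is lowest at rest.

\begin{hypothesis}\label{hyp}
{\rm(i)} There is $c>0$ such that $E(P)\ge E(0)+c\min\{P^2,1\}$ for all
$P\in\RR^3$.
{\rm(ii)} The kernel of $h:=H(0)-E(0)$ has dimension at most two.
\end{hypothesis}

In Lemma~\ref{le-Taylor} we construct the Taylor coefficients in
$$
H(\xi)=H(0)+\sum_i\xi_iv_i+\sum_{i,j}\xi_i\xi_jw_{ij}+\dots,
$$
for non-commuting $\xi_i$. In the model (nr) they are $v=A-\Pf$ and
$w_{ij}=\sigma_i\sigma_j/2$.

Let $V:\RR^3\to\RR$ be bounded and Lipschitz continuous. We write
$\HH_{B,V}$ for the Hamiltonian with the additional potential
$BV(\sqrt Bx)$. In the no-pair model the potential is placed between the
projections $P^+$.

\begin{theorem}\label{thm-Pauli}
Consider any of the three models, with any $e$ and $\Lambda$ for which
Hypothesis~\ref{hyp} holds. Then there is a unitary map
$J:\CC^2\to\ker h$ that intertwines the rotations. The range of $v_iJ$
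lies in $\dom(h^{-1/2})$, and the equation
\begin{equation}\label{def-g}
J^*w_{ij}J-(h^{-1/2}v_iJ)^*(h^{-1/2}v_jJ)
=\frac{\delta_{ij}}{2m}+\frac{ig}{4m}\sum_l\epsilon_{ijl}\,\sigma_l
\end{equation}
defines numbers $m\in(0,\infty)$ and $g\in\RR$. They have the following
properties.

{\rm(i)} As $P\to0$ and $B\downarrow0$,
$$
E(P)=E(0)+\frac{P^2}{2m}+o(P^2),\qquad
\Sigma(B)=\Sigma(0)+\frac{2-|g|}{4m}\,B+o(B).
$$

{\rm(ii)} Set
$$
\hh_{B,V}=\frac1B\,\mathcal{U}_B\big(\HH_{B,V}-\Sigma(0)\big)\mathcal{U}_B^*,
\qquad K_V=\frac{\Pi^2}{2m}+\frac g{4m}\,\sigma_3+V .
$$
For every continuous function $f$ on $\RR$ vanishing at infinity,
\begin{equation}\label{conv}
\lim_{B\downarrow0}\big\|f(\hh_{B,V})J-Jf(K_V)\big\|=0 .
\end{equation}
In particular, $e^{-is\hh_{B,V}}J\vp\to Je^{-isK_V}\vp$ for every
$\vp\in L^2(\RR^3,\CC^2)$, locally uniformly in $s\in\RR$.
\end{theorem}

\begin{proof}
See Subsection~\ref{ssec-proof1}.
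\end{proof}

In the model (nr), \eqref{def-g} is the definition of $g$ proposed in
\cite{PST,Spohn}. Under the evolution generated by $K_0$ the transverse
helicity $\sigma_1\Pi_1+\sigma_2\Pi_2$ oscillates. In the original time
variable its frequency is $(g-2)B/(2m)$, the anomaly frequency observed
in experiments.

To state the second theorem we define, for $\omega>0$ and $s\ge0$,
\begin{equation}\label{def-Theta}
\Theta_\omega(s)=\frac1{t(s)+\omega}\quad\text{(nr, sr)},\qquad
\Theta_\omega(s)=\frac{1+(1+s)^{-1/2}}{2\,(t(s)+\omega)}\quad\text{(np)}.
\end{equation}
In each case $\Theta_\omega''>0$, since $t$ is increasing and concave.

\begin{theorem}\label{thm-weak}
For each of the three models and every $\Lambda>0$ there is $e_0>0$ such
that Hypothesis~\ref{hyp} holds for $0\le e\le e_0$. As $e\to0$ we have
$m\to1$ and
\begin{equation}\label{anomaly}
\frac{g-2}2=\mathfrak{a}(\Lambda)\,e^2+o(e^2),\qquad
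\mathfrak{a}(\Lambda)=\frac8{3\pi}\int_0^\Lambda
\omega^3\,\Theta_\omega''(\omega^2)\,d\omega>0 .
\end{equation}
Consequently, for all small $e>0$ we have $g>2$, and
$\Sigma(B)<\Sigma(0)$ for all sufficiently small $B>0$.
\end{theorem}

\begin{proof}
See Subsections~\ref{ssec-hyp} and~\ref{ssec-anomaly}.
\end{proof}

For the models (nr) and (sr) the first assertion is essentially known
from multi-scale analysis \cite{Chen,FP,KM}. The proof below covers all
three models and uses no induction over scales.

\begin{remark}\label{rem-UV}
The coefficient in \eqref{anomaly} is ultra-violet finite. We show in
Appendix~\ref{app} that
$$
\lim_{\Lambda\to\infty}\mathfrak{a}(\Lambda)
=\frac4{3\pi}\ \ \text{(nr)},\qquad
\frac7{6\pi}\ \ \text{(sr)},\qquad
\frac{17}{12\pi}\ \ \text{(np)}.
$$
The first number agrees with the formal calculation in \cite{Spohn}.
Schwinger's value is $1/(2\pi)$. So relativistic kinematics without pair
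creation does not reproduce it.\hfill$\diamond$
\end{remark}

\section{Commutator estimates and expansions}\label{sec-comm}

\noindent
Let $\Aux$ be the Fock space of finitely many harmonic oscillators,
possibly none. We call a triple $\xi$ {\em admissible} if each $\xi_i$
is a real constant plus a symmetric linear combination of the ladder
operators in $\Aux$, and if the numbers $[\xi_i,\xi_j]$ have modulus at
most one. By \eqref{fiber} and the usual decomposition into Landau
levels, $\HH_B$ is a direct integral over $q\in\RR$ of copies of
$H(\ve\Pi)$, where from now on
\begin{equation}\label{Landau}
\ve=\sqrt B\le1,\qquad\Pi=(\Pi_1,\Pi_2,q),\qquad
b=(\Pi_1-i\Pi_2)/\sqrt2,
\end{equation}
and $b$ is the annihilation operator of one oscillator.

Let $\core\subset\Aux\otimes\CC^2\otimes\Fock$ consist of the vectors
with finitely many quanta, counting both photons and oscillators. We put
$\|u\|_\xi=\|(H(\xi)+1)^{1/2}u\|$. A superscript $0$ refers to $e=0$. In
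this section and the next, the constants $c,C>0$ depend only on
$\Lambda$ and on an upper bound for $e$.

With respect to the number of quanta, $\dd(\xi)$ is a band matrix with
bounded blocks, and its off-diagonal blocks in the $n$-th row are
$O(n^{1/2})$. Its commutator with a smooth cut-off $\chi_n$ at $n$
quanta is therefore $O(n^{-1/2})$. This shows that $\dd(\xi)$ is
essentially self-adjoint on $\core$.

In the relativistic models let $D=D(\xi)$ be given by the matrix in
\eqref{Dirac}, and set $R=R_\xi(y)=(D-iy)^{-1}$ and $S=\sgn(D)$. Since
$|D|\ge1$, we have $\|R\|\le\langle y\rangle^{-1}$, where
$\langle y\rangle=(1+y^2)^{1/2}$. With principal value integrals over
$\RR$,
\begin{equation}\label{sgn}
S=\int R\,\frac{dy}\pi,\qquad|D|=\int(1+iyR)\,\frac{dy}\pi\quad
\text{on }\dom(D).
\end{equation}
We shall use the following bounds from
\cite[Lemma~3.1, Corollary~3.2, Lemma~3.4]{MS}. For every $\nu\in\RR$,
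\begin{equation}\label{weights}
\begin{split}
\|(\Hf+1)^\nu R\,(\Hf+1)^{-\nu}\|&\le C_\nu\langle y\rangle^{-1},\\
\|(\Hf+1)^\nu S\,(\Hf+1)^{-\nu}\|&\le C_\nu .
\end{split}
\end{equation}
Their proofs use only that $|D|\ge1$ and that $D-\alpha\cdot A$ commutes
with $\Hf$, so they hold uniformly in $\xi$. The operator $H(\xi)$ is
the upper left block of
\begin{equation}\label{block}
|D|-1+\Hf+\tau Y,\qquad
Y=S[\Hf,S]=-S\int R\,\mathcal{E}R\,\frac{dy}\pi,
\end{equation}
where $\mathcal{E}=\alpha\cdot[\Hf,A]$. Both $\alpha\cdot A$ and
$\mathcal{E}$ are bounded by $Ce(\Hf+1)^{1/2}$. By \eqref{weights}, so
is $Y$.

\begin{lemma}\label{le-core}
For $\mu\ge0$, the operator $H(\xi)+\mu N$ is essentially self-adjoint
on $\core$. As quadratic forms,
\begin{equation}\label{close}
\pm\big(H(\xi)-H^0(\xi)\big)\le Ce\,\big(H^0(\xi)+1\big).
\end{equation}
\end{lemma}

\begin{proof}
In the model (nr) the off-diagonal blocks of $\dd^2$ are $O(n^{3/2})$.
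Hence $\|[\chi_n,[\chi_n,\dd^2]]\|\to0$. If $u$ is orthogonal to
$(H(\xi)+\mu N+1)\core$, then testing with $\chi_n^2u$ gives
$\|\chi_nu\|^2\le o(1)\|u\|^2$, so $u=0$. The bound \eqref{close}
follows by expanding the square.

In the other models we argue as in \cite{KMS2}. By \eqref{sgn},
$$
|D|-|D^0|=S\,\alpha\cdot A-\int R\,\alpha\cdot A\,R^0D^0\,\frac{dy}\pi .
$$
Since $D^0$ commutes with $\Hf$ and
$\|R^0|D^0|^{3/4}\|\le\langle y\rangle^{-1/4}$, we get
$$
\|(H(\xi)-H^0(\xi))u\|\le Ce\,\big\||D^0|^{1/4}(\Hf+1)^{1/2}u\big\|.
$$
This is an infinitesimal perturbation of $H^0(\xi)+\mu N$. The latter
operator is essentially self-adjoint on $\core$, because it preserves
the photon number and $\Hf$, $\Pf$ are bounded in each photon sector.
The Kato-Rellich theorem applies, and the operator bound implies
\eqref{close}.
\end{proof}

\begin{lemma}\label{le-Taylor}
There are operators $v_i(\xi)\subset v_i(\xi)^*$ and
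$w_{ij}(\xi)\subset w_{ji}(\xi)^*$ such that, for $p\in\RR^3$,
\begin{equation}\label{vw}
\begin{split}
\|v_i(\xi)u\|+\|w_{ij}(\xi)u\|&\le C\|u\|_\xi,\\
\|(v_i(\xi+p)-v_i(\xi))u\|&\le C|p|\,\|u\|_\xi ,
\end{split}
\end{equation}
and such that the following holds. Let $\eta$ be an admissible triple in
a second space $\Aux'$, possibly a vector in $\RR^3$. Put
$$
\varrho_2=H(\xi+\eta)-H(\xi)-\sum_i\eta_iv_i(\xi),\qquad
\varrho_3=\varrho_2-\sum_{i,j}\eta_i\eta_jw_{ij}(\xi).
$$
If $\Psi\in\Aux'\otimes\dom(H(\xi))$ has finitely many quanta in
$\Aux'$, then $\Psi\in\dom(H(\xi+\eta))$ and
\begin{equation}\label{Taylor}
\|\varrho_r\Psi\|\le C\sum_{i_1,\dots,i_r}
\|\eta_{i_1}\cdots\eta_{i_r}\Psi\|_\xi,\qquad r=2,3.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{le-core} it suffices to consider $\Psi\in\core$. In the
model (nr) we have $v=\xi-\Pf+A$, $w_{ij}=\sigma_i\sigma_j/2$, and
$\varrho_3=0$. The difference $v^2-\dd^2$ is a magnetic field term
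bounded by $C(\Hf+1)^{1/2}$, which gives \eqref{vw}.

In the relativistic models we iterate
\begin{equation}\label{resolvent}
R_{\xi+\eta}=R_\xi-R_{\xi+\eta}\,\alpha\cdot\eta\,R_\xi .
\end{equation}
The $\eta_i$ commute with $R_\xi$ and can be moved onto $\Psi$. In the
expansion of $|D|$, each term of order at least two, remainders
included, contains at least three resolvents and one factor $y$. Its
integral converges in norm. The first order coefficient is
$$
-\int iy\,R\alpha_iR\,\frac{dy}\pi
=S\alpha_i-\int R\alpha_iRD\,\frac{dy}\pi .
$$
It is bounded by $C|D|^{1/2}$, because
$\|R|D|^{1/2}\|\le\langle y\rangle^{-1/2}$.

To expand $Y$ we insert \eqref{resolvent}, or its integral over $y$,
always into the rightmost factor that still depends on $\eta$. We stop
when $r$ factors $\eta_i$ have been produced. In every remainder term
these factors stand to the right of all perturbed resolvents, so they
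can again be moved onto $\Psi$. Every $y$-integral other than $S$
contains at least two resolvents. The single factor $\mathcal{E}$ is
absorbed by $(\Hf+1)^{1/2}$, which passes through the factors to its
right by \eqref{weights}. Since $H(\xi)\ge t(\dd^2)+\Hf/2$, this proves
\eqref{Taylor} and the first bound in \eqref{vw}. One more use of
\eqref{resolvent} gives the second. The symmetry relations follow from
the symmetry of $H(\xi+\eta)$ for all $\eta$.
\end{proof}

In particular, $E$ is continuous, $\dom(H(\xi+p))$ does not depend on
$p\in\RR^3$, and the norms $\|\cdot\|_{\xi+p}$ are uniformly equivalent
for bounded $p$.

For an arbitrary vector $f$, $a(k)f$ is defined for almost every $k$ as
an element of the dual of $\dom(\Hf^{1/2})$. The map $f\mapsto a(\cdot)f$
is continuous into the corresponding $L^2(\omega\,dk)$-space.

\begin{lemma}\label{le-pull}
There are operators $\Gamma(\xi,k)$, linear in $\nn(k)$, with
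\begin{equation}\label{vertex}
\big\|\big(\Gamma(\xi,k)-\nn(k)\cdot v(\xi)\big)u\big\|
\le C\omega\|u\|_\xi .
\end{equation}
As maps from the form domain to the Hilbert space they are Lipschitz
continuous in $\kk$ for fixed $\nn$, and they have bounded derivatives
$\partial_i\Gamma$ with respect to constant shifts of $\xi$, uniformly
in $\xi$. Let $\mu\ge0$, $z\in\RR$, and $f=(H(\xi)+\mu N-z)u$. If
$a(k)f$ belongs to the Hilbert space for almost every $k$, then
\begin{equation}\label{pull}
\big(H(\xi-\kk)+\mu N-z+\omega+\mu\big)a(k)u
=a(k)f-eG(k)\,\Gamma(\xi,k)u
\end{equation}
for almost every $k$. If $u$ and $a(k)u$ lie in $\dom(H(\xi))$, then
\begin{equation}\label{pull-v}
a(k)v_i(\xi)u=v_i(\xi-\kk)a(k)u+eG(k)\,\partial_i\Gamma(\xi,k)u .
\end{equation}
\end{lemma}

\begin{proof}
On $\core$ we have
$a(k)\dd(\xi)=\dd(\xi-\kk)a(k)+eG\,\sigma\cdot\nn$. In the model (nr)
this gives $\Gamma=\nn\cdot v-\frac12(\sigma\cdot\kk)(\sigma\cdot\nn)$.
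In the other models it gives, by \eqref{weights} and density,
$$
a(k)R_\xi=R_{\xi-\kk}\,a(k)-eG\,R_{\xi-\kk}\,\alpha\cdot\nn\,R_\xi .
$$
Moreover, $[a(k),\mathcal{E}]=eG\,\omega\,\alpha\cdot\nn$. We commute
$a(k)$ through \eqref{sgn} and \eqref{block} and call the sum of the
extra terms $eG\,\Gamma$. The term coming from $\mathcal{E}$ is
$O(\om)$ in the sense of \eqref{vertex}. The remaining terms reduce to
$\nn\cdot v$ when $R_{\xi-\kk}$ is replaced by $R_\xi$. Each such
replacement, and each derivative, produces one more resolvent. This
yields the stated bounds.

So \eqref{pull} holds for $u\in\core$ when it is tested against vectors
in $\core$. In this weak form it extends to the domain of
$H(\xi)+\mu N$. Since $\core$ is a core for $H(\xi-\kk)+\mu N$, the
strong form follows. Finally, \eqref{pull-v} is the derivative of the
weak form with respect to a constant shift of $\xi$.
\end{proof}

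\begin{remark}\label{rem-smooth}
We can also expand with respect to $e$, using \eqref{resolvent} with $A$
in place of $\eta$. The resolvents at $e=0$ preserve the photon number.
Hence $H$, $v_i$, $w_{ij}$, and $\Gamma$, applied to a vector in
$\core$, have Taylor expansions of any order about $e=0$, jointly in $e$
and in the constant part of $\xi$. The coefficients of $e^n$ contain $n$
field operators.\hfill$\diamond$
\end{remark}

\section{Soft photons}\label{sec-soft}

\noindent
Hypothesis~\ref{hyp} is not used in this section. We put
$E_0=\inf_PE(P)$, so that $0\le E_0\le C$. The following bound replaces
the spectral gap.

\begin{lemma}\label{le-sum}
Let $\delta\in[0,1]$, and assume that
\begin{equation}\label{shift}
H(\xi+p)\ge E_0-\delta^2\qquad\text{for all }p\in\RR^3.
\end{equation}
Set $\tilde h=H(\xi)-E_0+\delta^2$. Then, for $0<s\le\Lambda+1$,
\begin{equation}\label{sum}
\big\|(\tilde h+s)^{-1/2}v_i(\xi)(\tilde h+s)^{-1/2}\big\|\le Cs^{-1/2}.
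\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{Taylor} with $r=2$ to the vectors $\eta$ of length
$\sqrt s$ along the $i$-th axis. By \eqref{shift} we get
$\pm\sqrt s\,v_i(\xi)\le\tilde h+Cs(\tilde h+1)\le C(\tilde h+s)$.
\end{proof}

For $\mu\in[0,1]$ we define
\begin{gather*}
\lambda_\mu=\inf\spec(H(\xi)+\mu N),\qquad h_\mu=H(\xi)+\mu N-\lambda_\mu,\\
X(k)=H(\xi-\kk)+\mu N-\lambda_\mu+\omega+\mu .
\end{gather*}

\begin{lemma}\label{le-photon}
There is $\delta_0>0$ with the following property. Suppose that
\eqref{shift} holds with $\delta\le\delta_0$, and that
$\lambda_\mu\le E_0+\delta^2$. Then
\begin{equation}\label{X}
X(k)\ge c\,(h_\mu+\omega+\mu).
\end{equation}
For every unit vector $u$ with $\SP u{h_\mu u}\le\delta^2$,
\begin{equation}\label{M}
\|X(k)^{-1}\Gamma(\xi,k)u\|
\le C\Big(\frac1{\sqrt\omega}+\frac\delta{\omega+\mu}\Big).
\end{equation}
\end{lemma}

\begin{proof}
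We have $\tilde h\le h_\mu+2\delta^2$. By \eqref{Taylor} and
\eqref{sum},
$$
H(\xi-\kk)-H(\xi)\ge-C\omega\,(s^{-1/2}\tilde h+s^{1/2})
-C\omega^2(\tilde h+1).
$$
We choose first $s$, and then $\omega_0$ and $\delta_0$, so small that
the right side is at least $-(h_\mu+\omega)/2$ for $\omega\le\omega_0$.
This gives \eqref{X} for such $\omega$. For $\omega\ge\omega_0$ we have
$X(k)\ge\omega-2\delta^2\ge\omega_0/2$, after decreasing $\delta_0$.
Also $X(k)\ge ch_\mu-C$, by the equivalence of the form norms. A convex
combination of these two bounds gives \eqref{X}.

Now take $s=\omega+\delta^2$. Then $\SP u{(\tilde h+s)u}\le4s$, and
\eqref{sum} gives $\|(\tilde h+s)^{-1/2}v_iu\|\le C$. By \eqref{X},
$$
\tilde h+s\le C\Big(1+\frac{\delta^2}{\omega+\mu}\Big)X(k),\qquad
X(k)\ge c(\omega+\mu).
$$
Together with \eqref{vertex} these bounds prove \eqref{M}.
\end{proof}

A sequence of unit vectors $\Phi_n$ is called {\em tight} if, for every
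$\theta>0$, there is a finite rank projection $F$ in $\CC^2\otimes\Fock$
with $\limsup_n\|(1-F)\Phi_n\|\le\theta$.

\begin{proposition}\label{prop-tight}
Let $0<\delta_n\to0$. Let $\xi_n$ be admissible triples that satisfy
\eqref{shift} with $\delta=\delta_n$, and such that
$\inf\spec H(\xi_n)\le E_0+\delta_n^2/2$. Then there is a tight sequence
$\Phi_n$ with
$$
\SP{\Phi_n}{H(\xi_n)\Phi_n}\le\inf\spec H(\xi_n)+O(\delta_n^3).
$$
\end{proposition}

\begin{proof}
We take $n$ large and drop it from the notation at first. Let
$0<\mu\le\delta^3$ be such that $\lambda_\mu\le E_0+\delta^2$. Let
$\Phi$ be a unit vector in the spectral subspace of $h_\mu$ for
$[0,\gamma]$, where $\gamma\le\delta^3$. By \eqref{pull},
\begin{equation}\label{aPhi}
a(k)\Phi=X(k)^{-1}a(k)h_\mu\Phi-eG(k)X(k)^{-1}\Gamma(\xi,k)\Phi .
\end{equation}
The $L^2(dk)$-norm of the first term is at most
$C\mu^{-1}\|N^{1/2}h_\mu\Phi\|\le C\mu^{-3/2}\gamma$, and we can make it
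as small as we wish. By \eqref{M} we then have
$$
\SP\Phi{N\Phi}\le C(1+\delta^2|\ln\mu|).
$$
Using $\Phi$ as a trial vector and letting $\gamma\to0$, we see that the
right derivative of $\lambda_\mu$ obeys the same bound. The function
$\mu\mapsto\lambda_\mu$ is concave. It is continuous at zero, since
$\core\subset\dom(N)$. Integration gives
$\lambda_\mu\le\lambda_0+C\delta^3$, as long as $\mu\le\delta^3$ and
$\lambda_\mu\le E_0+\delta^2$. Since $\lambda_0\le E_0+\delta^2/2$, the
second restriction is never reached. We may therefore choose $\Phi_n$ as
above with $\mu=\delta_n^3$, and with $\gamma$ so small that the first
term in \eqref{aPhi} tends to zero.

To prove tightness we follow \cite{Ge}. The photon numbers
$\SP{\Phi_n}{N\Phi_n}$ are bounded. By \eqref{M}, the squared $L^2$-norm
of the second term in \eqref{aPhi} over $\{\omega\le\rho\}$ is at most
$C\rho+o(1)$. On $\{\omega\ge\rho\}$ this term is bounded. It is
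equicontinuous in $k$ on compact sets disjoint from the third axis, by
Lemmata~\ref{le-Taylor} and~\ref{le-pull}, \eqref{X}, and the resolvent
identity. Let $p$ be the projection, in the one-photon space, onto the
functions that are constant on the cells of a finite partition. If the
partition is fine enough, then
$$
\SP{\Phi_n}{d\Gamma(1-p)\Phi_n}=\big\|(1-p)\,a(\cdot)\Phi_n\big\|_{L^2(dk)}^2
$$
is as small as we wish for large $n$. Let $p_{\Fock}$ be the projection
onto the Fock space over the range of $p$. Since
$1-p_{\Fock}\le d\Gamma(1-p)$, we can take
$F=p_{\Fock}\,\id(N\le N_0)$ with $N_0$ large.
\end{proof}

Suppose now that $E(P_0)=E_0$ for some $P_0\in\RR^3$. We extend the
notation of Section~\ref{sec-main} by setting
$$
h=H(P_0)-E_0,\qquad v_i=v_i(P_0),\qquad w_{ij}=w_{ij}(P_0).
$$
We write $\hat h=\min\{h,1\}$, and $Q$ for the projection onto
$(\ker h)^\perp$.

\begin{corollary}\label{cor-ker}
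{\rm(i)} If $\Phi_n$ is tight and $\hat h^{1/2}\Phi_n\to0$, then
$Q\Phi_n\to0$.

{\rm(ii)} The dimension of $\ker h$ is finite, even, and not zero. Every
unit vector $\psi\in\ker h$ satisfies $\SP\psi{N\psi}\le Ce^2$ and
$v_i\psi\in\dom(h^{-1/2})$, with $\|h^{-1/2}v_i\psi\|\le C$. In
particular, $v_i\psi\perp\ker h$.
\end{corollary}

\begin{proof}
(i): For $F$ of finite rank and $0<s<1$,
$$
\|Q\Phi_n\|^2\le\|(1-F)\Phi_n\|+\|F\,\id_{(0,s]}(h)\|
+s^{-1/2}\|\hat h^{1/2}\Phi_n\|.
$$
The middle term tends to zero with $s$.

(ii): Proposition~\ref{prop-tight} with $\xi_n=P_0$, together with (i),
shows that $\ker h\ne\{0\}$. For $\psi\in\ker h$, \eqref{pull} reads
\begin{equation}\label{apsi}
a(k)\psi=-eG(k)X(k)^{-1}\Gamma(P_0,k)\psi ,
\end{equation}
and Lemma~\ref{le-photon} applies with $\delta=\mu=0$. This gives the
bound on $N$. As in the previous proof it also shows that every sequence
of unit vectors in $\ker h$ is tight, so $\dim\ker h<\infty$.

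The dimension is even by Kramers' argument; compare \cite{MiSp}. Indeed,
let $\vartheta$ be $i\sigma_2$ times complex conjugation of the photon
wave functions. Then $\vartheta^2=-1$, and $\vartheta$ anti-commutes with
$\dd(P_0)$. So it commutes with $U$ and with $h$.

Finally, \eqref{sum} with $s\downarrow0$ gives
$|\SP u{v_i\psi}|\le C\|h^{1/2}u\|$ for all $u\in\dom(h^{1/2})$.
\end{proof}

\section{The effective Pauli operator}\label{sec-Pauli}

\noindent
In this section $e$ is fixed and $J$ denotes the inclusion of $\ker h$.
By Corollary~\ref{cor-ker} we can define operators on $\ker h$ by
\begin{equation}\label{def-K}
K_{ij}=J^*w_{ij}J-(h^{-1/2}v_iJ)^*(h^{-1/2}v_jJ).
\end{equation}
For a triple $\Pi$ we put
$$
K(\Pi)=\sum_{i,j}\Pi_i\Pi_jK_{ij},\qquad
\hh_\ve=\ve^{-2}\big(H(P_0+\ve\Pi)-E_0\big).
$$
We treat two cases.
\begin{itemize}
\item[(A)] $P_0$ is any minimizer of $E$, and $\Pi$ is a unit vector in
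$\RR^3$.
\item[(B)] Hypothesis~\ref{hyp} holds, $P_0=0$, and $\Pi$ is given by
\eqref{Landau}.
\end{itemize}
All estimates are uniform in the unit vector and in $q\in\RR$,
respectively. Constants may now depend on $c$ in Hypothesis~\ref{hyp}.

In case (B), the space $\ker h$ has dimension two. It carries a
representation of $SU(2)$ in which $-1$ acts as $-1$, so we can identify
it with $\CC^2$ as a representation. The $K_{ij}$ form a covariant
tensor with $K_{ij}^*=K_{ji}$. Therefore
\begin{equation}\label{K-form}
K_{ij}=\kappa\,\delta_{ij}+i\kappa'\sum_l\epsilon_{ijl}\sigma_l,\qquad
K(\Pi)=\kappa\,\Pi^2+\kappa'\sigma_3,
\end{equation}
with real $\kappa,\kappa'$. Corollary~\ref{cor-bottom} for case (A) and
Hypothesis~\ref{hyp}(i) imply $\kappa>0$. The arguments for case (A) do
not use this fact, so we are free to use it in case (B).

\subsection{A priori bounds}

\begin{lemma}\label{le-apriori}
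There is $C_0$ such that, for small $\ve$, we have
$\hh_\ve+C_0\ge1$ and
\begin{equation}\label{apriori}
\hat h\le C\ve^2(\hh_\ve+C_0),\qquad
\id(\Pi^2>L)\le CL^{-1/2}(\hh_\ve+C_0),
\end{equation}
for $1\le L\le\ve^{-4}$.
\end{lemma}

\begin{proof}
For small $p\in\RR^3$ we use \eqref{Taylor}, and \eqref{sum} with $s$ a
large multiple of $p^2$. This gives
\begin{equation}\label{half}
H(P_0+p)-E_0\ge h/2-Cp^2,
\end{equation}
which settles case (A).

In case (B), we combine \eqref{half} with Hypothesis~\ref{hyp}(i) for
small $P$, and use the hypothesis alone for the other $P$. We obtain
\begin{equation}\label{scalar}
H(P)-E_0\ge c\,\big(\hat h+\min\{P^2,1\}\big),\qquad P\in\RR^3.
\end{equation}
To pass to non-commuting momenta we use the device behind the
Berezin-Lieb inequalities. Introduce a second oscillator with vacuum
$\chi$, and with canonical variables $\zeta=(\zeta_1,\zeta_2,0)$ obeying
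$[\zeta_1,\zeta_2]=i$. The components of $Z=\Pi+\zeta$ commute. So
$H(\ve Z)$ is a direct integral of operators $H(P)$, and \eqref{scalar}
holds with $P=\ve Z$. Since $\SP\chi{\zeta\chi}=0$, \eqref{Taylor} with
$\xi=\ve\Pi$ and $\eta=\ve\zeta$ gives
\begin{align*}
c\,\big\langle u\otimes\chi\,\big|\,
\big(\ve^{-2}\hat h+\min\{Z^2,\ve^{-2}\}\big)u\otimes\chi\big\rangle
&\le\SP u{\hh_\ve u}+C\|u\|_{\ve\Pi}^2\\
&\le(1+C\ve^2)\SP u{\hh_\ve u}+C\|u\|^2 .
\end{align*}
This proves the lower bound on $\hh_\ve$ and the first inequality in
\eqref{apriori}.

For the second one, let $\ell=L^{1/2}$ and
$u'=\id(Z^2\le\ell)\,u\otimes\chi$. By the last display,
$\|u'-u\otimes\chi\|^2\le C\ell^{-1}\SP u{(\hh_\ve+C_0)u}$. Let $\vp$ be
the partial scalar product of $\chi$ with $u'$. Then
$\|u-\vp\|\le\|u'-u\otimes\chi\|$. Since $\Pi_i=Z_i-\zeta_i$, we also
have $\|\Pi_i\vp\|\le C\ell^{1/2}\|u\|$. Hence
$$
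\|\id(\Pi^2>\ell^2)u\|\le\|u-\vp\|+C\ell^{-1/2}\|u\|,
$$
as required.
\end{proof}

\subsection{Convergence of resolvents}

\begin{proposition}\label{prop-res}
For every sufficiently negative $z$,
$$
\lim_{\ve\downarrow0}\,\sup_\Pi\,
\big\|(\hh_\ve-z)^{-1}J-J(K(\Pi)-z)^{-1}\big\|=0 .
$$
\end{proposition}

\begin{proof}
Let $z\le-C_0$ be such that $K(\Pi)-z\ge1$. Fix $L\ge1$ and
$\lambda\in(0,1]$. Let $\vp\in\Aux\otimes\ker h$ be a unit vector in the
range of $\id(\Pi^2\le L)$. We introduce the correctors and the trial
vector
$$
\chi_j=(h+\lambda)^{-1}v_jJ,\qquad\Psi=J\vp-\ve\sum_j\Pi_j\chi_j\vp .
$$
Apply \eqref{Taylor} with $r=3$ to the first term of $\Psi$, and with
$r=2$ to the second. Since $v_jJ-h\chi_j=\lambda\chi_j$, we obtain
\begin{equation}\label{residual}
\hh_\ve\Psi=\frac\lambda\ve\sum_j\Pi_j\chi_j\vp
+\sum_{i,j}\Pi_i\Pi_j\big(JK^\lambda_{ij}+y_{ij}\big)\vp
+O_{L,\lambda}(\ve).
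\end{equation}
Here $K_{ij}^\lambda=J^*(w_{ij}J-v_i\chi_j)$ and
$y_{ij}=Q(w_{ij}J-v_i\chi_j)$ are defined on the finite-dimensional
space $\ker h$ and do not depend on $\ve$.

Given a unit vector $f$, put $u=(\hh_\ve-z)^{-1}f$. By
Lemma~\ref{le-apriori}, $\|u\|\le1$ and $\|\hat h^{1/2}u\|\le C\ve$. The
scalar product of $u$ with the first sum in \eqref{residual} is thus
bounded by
$$
C_L\sum_j\big\|\lambda(h+\lambda)^{-1}\hat h^{-1/2}v_jJ\big\|.
$$
This tends to zero as $\lambda\downarrow0$, by Corollary~\ref{cor-ker}
and dominated convergence. For the same reason
$K^\lambda_{ij}\to K_{ij}$. Next, for $0<s<1$,
$$
|\SP u{\Pi_i\Pi_jy_{ij}\vp}|\le
C_L\big(\|\id_{(0,s]}(h)y_{ij}\|+\ve s^{-1/2}\|y_{ij}\|\big).
$$
This vanishes when $\ve\downarrow0$ and then $s\downarrow0$. Finally,
$\SP f\Psi=\SP u{(\hh_\ve-z)\Psi}$ and $\Psi-J\vp=O_{L,\lambda}(\ve)$.
All bounds are uniform in $f$ and $\vp$. Letting $\ve\downarrow0$ and
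then $\lambda\downarrow0$, we conclude that
$$
\big\|\big(J-(\hh_\ve-z)^{-1}J(K(\Pi)-z)\big)\id(\Pi^2\le L)\big\|\to0 .
$$
As $K(\Pi)$ commutes with $\Pi^2$, this is the assertion on the range of
$\id(\Pi^2\le L)$. In case (A) nothing remains to be shown. In case (B),
both resolvents have norm $O(L^{-1/4})$ on the range of
$\id(\Pi^2>L)$, by \eqref{apriori} and $\kappa>0$. We let $L\to\infty$.
\end{proof}

Proposition~\ref{prop-res} alone does not exclude states of lower energy
that are orthogonal to $\Aux\otimes\ker h$. Here we need the results of
Section~\ref{sec-soft}.

\begin{corollary}\label{cor-bottom}
In case {\rm(A)}, $\inf\spec\hh_\ve-\inf\spec K(\Pi)\to0$, uniformly in
the unit vector $\Pi$. In case {\rm(B)},
$\inf_q\inf\spec\hh_\ve\to\kappa-|\kappa'|$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop-res} gives
$\|(\hh_\ve-z)^{-1}\|\ge\|(K(\Pi)-z)^{-1}\|-o(1)$, which yields the
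upper bounds. In case (B) we take $q=0$ and use that
$\inf\spec K(\Pi)=\kappa(1+q^2)-|\kappa'|$.

For the lower bounds, consider $\ve_n\to0$ and triples $\Pi^{(n)}$ for
which $\Lambda_n:=\inf\spec\hh_{\ve_n}$ is bounded above. Then
$\xi_n=P_0+\ve_n\Pi^{(n)}$ satisfies the assumptions of
Proposition~\ref{prop-tight}, with $\delta_n$ a large multiple of
$\ve_n$. Indeed, \eqref{shift} is trivial in case (A). In case (B) it
follows from Lemma~\ref{le-apriori}, because a shift of $\Pi_1,\Pi_2$ is
implemented by a unitary operator and a shift of $\Pi_3$ only changes
$q$.

We obtain a tight sequence with
$\SP{\Phi_n}{\hh_{\ve_n}\Phi_n}\le\Lambda_n+o(1)$. By \eqref{apriori}
and Corollary~\ref{cor-ker}(i), $Q\Phi_n\to0$. Jensen's inequality and
Proposition~\ref{prop-res} now give
$$
\frac1{\Lambda_n+o(1)-z}\le\SP{\Phi_n}{(\hh_{\ve_n}-z)^{-1}\Phi_n}
\le\frac1{\inf\spec K(\Pi^{(n)})-z}+o(1).
$$
This proves the lower bounds.
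\end{proof}

\subsection{Proof of Theorem~\ref{thm-Pauli}}\label{ssec-proof1}

By Hypothesis~\ref{hyp}, $\Sigma(0)=E(0)=E_0$. The map $J$ and formula
\eqref{def-g} were obtained in Corollary~\ref{cor-ker} and
\eqref{K-form}, with $\kappa=1/(2m)>0$ and $\kappa'=g/(4m)$. Part (i) is
Corollary~\ref{cor-bottom}.

Taking the direct integral over $q$ in Proposition~\ref{prop-res}, we
get \eqref{conv} for $V=0$ and $f(x)=(x-z)^{-1}$. For general $V$,
$$
\hh_{B,V}=\hh_{B,0}+V+\tau\,U^*[V,U].
$$
The last term has norm $O(\ve)$, by \eqref{sgn} and
$[D(\ve\Pi),V]=-i\ve\,\alpha\cdot\nabla V$. Since $V$ commutes with $J$,
the Neumann series in $V$ gives \eqref{conv} for the same $f$, provided
$z$ is sufficiently negative.

All spectra lie in a fixed half-line. The continuous functions on this
half-line that vanish at infinity and satisfy \eqref{conv} form a closed
algebra. By the Stone-Weierstrass theorem this algebra contains all such
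functions. Applying this to $e^{-isx}f(x)$, and approximating $\vp$ by
$f(K_V)\vp$, we obtain the convergence of the dynamics.\qed

\section{Weak coupling}\label{sec-weak}

\noindent
In this section $\Lambda$ is fixed and the constants are uniform for
small $e$.

\subsection{Verification of Hypothesis~\ref{hyp}}\label{ssec-hyp}

Since $|\Pf|\le\Hf$, we have $H^0(P)\ge c\min\{P^2,|P|\}$, while
$H^0(0)$ annihilates $\CC^2\otimes\Omega$. By \eqref{close}, $E(P)$
tends to infinity with $|P|$ for small $e$. Thus $E$ has minimizers
$P_0$. Moreover, $P_0\to0$ and $E_0\to0$ as $e\to0$. We fix any
minimizer.

Let $P_\Omega$ be the projection onto $\CC^2\otimes\Omega$. By
Corollary~\ref{cor-ker}, $\|(1-P_\Omega)\psi\|\le Ce\|\psi\|$ on
$\ker h$. For small $e$ it follows that $\dim\ker h\le2$. So the
dimension equals two, and $\|P_\Omega-(1-Q)\|\le Ce$. Consequently,
\begin{equation}\label{Poincare}
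\|f\|\le2\,\|N^{1/2}f\|,\qquad f\perp\ker h .
\end{equation}
We use this to improve the bound on $h^{-1/2}v_i\psi$.

\begin{lemma}\label{le-IR}
For small $e$, unit vectors $\psi\in\ker h$, and $0<\lambda\le1$,
\begin{align}
\|(h+\lambda)^{-1}v_i\psi\|^2&\le Ce^2\ln(2/\lambda),\label{IR1}\\
\|\id_{(0,\lambda]}(h)\,h^{-1/2}v_i\psi\|^2
&\le Ce^2\lambda\ln(2/\lambda).\label{IR2}
\end{align}
\end{lemma}

\begin{proof}
We use Lemmata~\ref{le-sum} and~\ref{le-photon} with $\xi=P_0$ and
$\delta=\mu=0$. From \eqref{apsi}, \eqref{vertex}, \eqref{sum}, and
\eqref{X} we get
\begin{equation}\label{apsi2}
\|(h+\omega)^{1/2}a(k)\psi\|\le CeG(k).
\end{equation}
Put $f=(h+\lambda)^{-1}v_i\psi$. By Corollary~\ref{cor-ker},
$f\perp\ker h$ and $\|(h+\lambda)^{1/2}f\|\le C$. By \eqref{pull} and
\eqref{pull-v},
$$
(X(k)+\lambda)\,a(k)f=v_i(P_0-\kk)a(k)\psi
+eG\,\partial_i\Gamma\,\psi-eG\,\Gamma f .
$$
We apply $(h+\omega+\lambda)^{-1/2}$ to each term on the right.

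The first term is then bounded by $CeG\omega^{-1/2}$. This follows from
\eqref{vw}, \eqref{apsi2}, and \eqref{sum} with $s=\omega$. The second
term obeys the same bound, because $\partial_i\Gamma\,\psi$ is bounded.
For the third term we use \eqref{vertex}, and \eqref{sum} with
$s=\omega+\lambda$. They give the bound
$$
CeG\Big(\frac{\|(h+\lambda+\omega)^{1/2}f\|}{(\omega+\lambda)^{1/2}}
+\omega^{1/2}\|f\|_{P_0}\Big)\le CeG\big(\omega^{-1/2}+\|f\|\big).
$$
By \eqref{X} we conclude that
$$
\|a(k)f\|\le CeG(k)\,(\omega+\lambda)^{-1/2}\big(\omega^{-1/2}+\|f\|\big).
$$
After the angular integration, $G^2dk$ is a multiple of
$\omega\,d\omega$. Hence
$$
\|N^{1/2}f\|^2\le Ce^2\big(\ln(2/\lambda)+\|f\|^2\big),
$$
and \eqref{Poincare} yields \eqref{IR1}. In particular,
$\|\id_{(0,\lambda]}(h)v_i\psi\|^2\le Ce^2\lambda^2\ln(2/\lambda)$.
Summation over dyadic intervals gives \eqref{IR2}.
\end{proof}

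Since $\|v_i\psi\|\le C$, the case $\lambda=1$ of the lemma shows that
$\|h^{-1/2}v_i\psi\|^2\le Ce$. Next, let $p$ be a unit vector and
$w(p)=\sum p_ip_jw_{ij}$. This operator is symmetric and bounded on the
form domain, and $\psi=P_\Omega\psi+O(e)$. Hence
$$
\SP\psi{w(p)\psi}=\SP{w(p)P_\Omega\psi}\psi+O(e)\longrightarrow1/2
\qquad(e\to0),
$$
by Remark~\ref{rem-smooth} and $t'(0)=1/2$. So $K(p)\to1/2$, uniformly
in $p$.

By Corollary~\ref{cor-bottom} for case (A), it follows that for each
small $e$ we have $E(P_0+p)\ge E_0+p^2/4$ for all sufficiently small
$p\in\RR^3$. Every minimizer is therefore isolated. As $E$ is radial,
the origin is the only minimizer. Together with the continuity and the
growth of $E$ this proves Hypothesis~\ref{hyp}. It also shows that
$m\to1$.

\subsection{The anomaly}\label{ssec-anomaly}

Now $P_0=0$, and $\Pi$ is given by \eqref{Landau} with $q=0$. Let
$|0\rangle$ be the vacuum of $b$, and let $\downarrow$ be the spinor
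with $\sigma_3=-1$. We put
\begin{gather*}
\Psi=|0\rangle\otimes J\!\downarrow,\qquad
\Psi_0=|0\rangle\otimes\downarrow\otimes\,\Omega,\\
\mathcal{V}=\sum_i\Pi_iv_i,\qquad\mathcal{W}=\sum_{i,j}\Pi_i\Pi_jw_{ij}.
\end{gather*}
By \eqref{def-g},
\begin{equation}\label{g-2}
\frac{2-g}{4m}=\SP\Psi{\mathcal{W}\Psi}-\|h^{-1/2}\mathcal{V}\Psi\|^2 .
\end{equation}
We write $\mathcal{V}_n$ and $\mathcal{W}_n$ for the coefficients of
$e^n$ in the sense of Remark~\ref{rem-smooth}. With
$\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$ we have
$\sigma\cdot\Pi=\sqrt2(\sigma_+b+\sigma_-b^\dagger)$. Therefore
\begin{equation}\label{zero}
\dd^0(\ve\Pi)\Psi_0=0,\qquad H^0(\ve\Pi)\Psi_0=0,\qquad
\mathcal{V}_0\Psi_0=\mathcal{W}_0\Psi_0=0 .
\end{equation}

{\em Step 1: The coefficient of $e^2$ exists.}
By rotation symmetry, and after a choice of phase,
$P_\Omega\Psi=c_e\Psi_0$ with $0<c_e=1+O(e^2)$. By \eqref{close},
$\Psi\to\Psi_0$ in the form norm. For the same reason
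$X(k)^{-1}\to(H^0(-\kk)+\omega)^{-1}$ as maps into the form domain. So
\eqref{apsi} shows that $a(k)\Psi/e$ converges in the form norm for
almost every $k$. By \eqref{apsi2} it is dominated by $CG\omega^{-1/2}$.

The limit is $a(k)\Psi_1$, where $\Psi_1$ is the one-photon vector given
by first order perturbation theory. Since
$\|\Hf u\|^2=\int\omega\,\|(\Hf+\omega)^{1/2}a(k)u\|^2dk$, it follows
that
$$
(\Psi-c_e\Psi_0)/e\longrightarrow\Psi_1
$$
in the graph norm of $\Hf$, and hence in the form norm.

Using \eqref{zero}, \eqref{vw}, and Remark~\ref{rem-smooth}, we get
$\mathcal{V}\Psi/e\to\mathcal{V}_1\Psi_0+\mathcal{V}_0\Psi_1$. Moreover,
$(h+\lambda)^{-1}\to(H^0(0)+\lambda)^{-1}$ for $\lambda>0$. By
\eqref{IR2}, the error made by replacing $h$ by $h+\lambda$ in
\eqref{g-2} is $e^2$ times a quantity that tends to zero with $\lambda$,
uniformly in $e$. Since $\SP{\Psi_0}{\mathcal{W}_1\Psi_0}=0$, we
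conclude that $e^{-2}$ times \eqref{g-2} converges to
\begin{equation}\label{I}
\begin{split}
I={}&\SP{\Psi_0}{\mathcal{W}_2\Psi_0}
+2\operatorname{Re}\SP{\Psi_1}{\mathcal{W}_1\Psi_0}
+\SP{\Psi_1}{\mathcal{W}_0\Psi_1}\\
&-\big\|H^0(0)^{-1/2}(\mathcal{V}_1\Psi_0+\mathcal{V}_0\Psi_1)\big\|^2 .
\end{split}
\end{equation}
Each term is an absolutely convergent integral over one photon variable.
So $I=\lim_{\rho\downarrow0}I_\rho$, where $I_\rho$ is the same
expression for the model in which only photons with $\omega\ge\rho$ are
kept.

{\em Step 2: Reduction to the lowest Landau level.}
It remains to compute $I_\rho$, which is an algebraic task. Let $J_3$ be
the generator of rotations of $\CC^2\otimes\Fock$ about the third axis.
The operator $H(\ve\Pi)$ commutes with $b^\dagger b+J_3$. In the sector
$b^\dagger b+J_3=-1/2$ of the model with $\omega\ge\rho$, the vector
$\Psi_0$ is a simple isolated eigenvector at $e=\ve=0$. All Taylor
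coefficients of $H(\ve\Pi)$ in $(e,\ve)$ preserve $\core$. Hence the
eigenvalue has a unique formal Rayleigh-Schr\"odinger series in
$(e,\ve)$.

If we expand first in $\ve$, the coefficient of $\ve^2$ is the formal
series of the right side of \eqref{g-2}. So $I_\rho$ is the coefficient
of $e^2\ve^2$. Following \cite{Lu}, we compute it by expanding first in
$e$.

By \eqref{zero}, $\dd\Psi_0=e\phi$, where $\phi$ is the one-photon
vector $\phi(k)=G\,\sigma\cdot\nn\,\Psi_0$. The coefficient of $e^2$ is
the minimum, over one-photon vectors $\chi$, of the $e^2$-term in the
energy of $\Psi_0+e\chi$. On one-photon vectors $\dd^0$ acts as
$\dd_k=\sigma\cdot(\ve\Pi-\kk)$. To first order in $e$,
$$
\dd(\Psi_0+e\chi)=e(\phi+\dd_k\chi),\qquad
U(\Psi_0+e\chi)=\Psi_0+e\Big(U(\dd_k)\chi+\frac{U(\dd_k)-1}{\dd_k}\,\phi\Big),
$$
where $U(x)=(1+ix)/\sqrt{1+x^2}$. In the spectral representation of
$\dd_k$, with spectral variable $x$ and $s=x^2$, we thus have to
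minimize
$$
t(s)\Big|\chi+\frac\phi x\Big|^2+(1-\tau)\,\omega|\chi|^2
+\tau\omega\Big|\chi+\big(1-\overline{U(x)}\big)\frac\phi x\Big|^2 .
$$
Now $|1-U(x)|^2=2-2(1+s)^{-1/2}$, and
$$
\min_\chi\sum_ic_i|\chi-z_i|^2
=\frac{\sum_{i<j}c_ic_j|z_i-z_j|^2}{\sum_ic_i}.
$$
So the minimum is $F_\omega(s)|\phi|^2$, where
$$
sF_\omega(s)=\frac{\omega t(s)+2\tau(1-\tau)\omega^2
\big(1-(1+s)^{-1/2}\big)}{t(s)+\omega}
=\omega-\omega^2\Theta_\omega(s).
$$
The coefficient of $e^2$ is therefore
\begin{equation}\label{second}
\int_{\omega\ge\rho}G(k)^2\,
\SP{\sigma\cdot\nn\,\Psi_0}{F_\omega(\dd_k^2)\,\sigma\cdot\nn\,\Psi_0}\,dk .
\end{equation}

{\em Step 3: Evaluation.}
We have $\dd_k^2=\omega^2-2\ve\,\kk\cdot\Pi+\ve^2(\sigma\cdot\Pi)^2$. In
the state $\sigma\cdot\nn\,\Psi_0$ the expectations of $\kk\cdot\Pi$,
$(\kk\cdot\Pi)^2$, and $(\sigma\cdot\Pi)^2$ are
$$
0,\qquad(\kk_1^2+\kk_2^2)/2,\qquad2(1-\nn_3^2),
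$$
respectively. The coefficient of $\ve^2$ in the scalar product in
\eqref{second} is thus
$$
2(1-\nn_3^2)F_\omega'(\omega^2)+(\kk_1^2+\kk_2^2)F_\omega''(\omega^2).
$$
Summing over the two polarizations and averaging over the directions of
$\kk$, we obtain
$$
\frac43\big(2F_\omega'(\omega^2)+\omega^2F_\omega''(\omega^2)\big)
=\frac43\,(sF_\omega)''\big|_{s=\omega^2}
=-\frac43\,\omega^2\Theta_\omega''(\omega^2).
$$
Since $4\pi\omega^2G^2=\omega/\pi$, this gives
$$
I=\lim_{\rho\downarrow0}I_\rho
=-\frac4{3\pi}\int_0^\Lambda\omega^3\Theta_\omega''(\omega^2)\,d\omega
=-\frac{\mathfrak{a}(\Lambda)}2 .
$$
Together with \eqref{g-2} and $m\to1$ this proves \eqref{anomaly}. The
last assertion of Theorem~\ref{thm-weak} now follows from
Theorem~\ref{thm-Pauli}(i).\qed

\appendix
\section{The leading coefficient for large cut-off}\label{app}

\noindent
We compute
$\mathcal{I}=\int_0^\infty\omega^3\Theta_\omega''(\omega^2)\,d\omega$.
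The limit in Remark~\ref{rem-UV} is $8\mathcal{I}/(3\pi)$.

In the model (nr) the integrand is $4/(\omega+2)^3$, so
$\mathcal{I}=1/2$.

For the other models put $T=\sqrt{1+\omega^2}$ and $\Delta=T-1+\omega$.
We substitute $\omega=(1-x^2)/(2x)$, $0<x<1$. Then $T=(1+x^2)/(2x)$,
$\omega/\Delta=(1+x)/2$, and $|d\omega|=T\,dx/x$. In the model (sr),
\begin{align*}
\mathcal{I}&=\int_0^\infty\omega^3\Big(\frac1{2T^2\Delta^3}
+\frac1{4T^3\Delta^2}\Big)d\omega\\
&=\frac18\int_0^1\Big(x+2+\frac{4x}{(1+x^2)^2}\Big)dx=\frac7{16}.
\end{align*}
In the model (np), $\mathcal{I}$ is the mean of $7/16$ and
\begin{align*}
&\int_0^\infty\omega^3\Big(\frac3{4T^5\Delta}+\frac3{4T^4\Delta^2}
+\frac1{2T^3\Delta^3}\Big)d\omega\\
&\quad=\int_0^1\Big(\frac{3x(1+x)(1-x^2)^2}{2(1+x^2)^4}
+\frac{3x(1+x)^2(1-x^2)}{4(1+x^2)^3}
+\frac{x(1+x)^3}{4(1+x^2)^2}\Big)dx\\
&\quad=\Big(\frac{3\pi}{32}-\frac18\Big)
+\Big(\frac34-\frac38\ln2-\frac{3\pi}{32}\Big)+\frac38\ln2=\frac58 .
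\end{align*}
Thus $\mathcal{I}=17/32$ in this case.

\begin{thebibliography}{99}

\bibitem{AFGG} L.~Amour, J.~Faupin, B.~Gr\'ebert, and J.-C.~Guillot.
On the infrared problem for the dressed non-relativistic electron in a
magnetic field. {\em Contemp. Math.} {\bf 500} (2009), 1--24.

\bibitem{BCFFS} V.~Bach, T.~Chen, J.~Faupin, J.~Fr\"ohlich, and
I.~M.~Sigal. Effective dynamics of an electron coupled to an external
potential in non-relativistic QED. {\em Ann. Henri Poincar\'e} {\bf 14}
(2013), 1573--1597.

\bibitem{BCFS} V.~Bach, T.~Chen, J.~Fr\"ohlich, and I.~M.~Sigal.
The renormalized electron mass in non-relativistic quantum
electrodynamics. {\em J. Funct. Anal.} {\bf 243} (2007), 426--535.

\bibitem{BFS} V.~Bach, J.~Fr\"ohlich, and I.~M.~Sigal.
Spectral analysis for systems of atoms and molecules coupled to the
quantized radiation field. {\em Comm. Math. Phys.} {\bf 207} (1999),
249--290.

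\bibitem{Chen} T.~Chen. Infrared renormalization in non-relativistic QED
and scaling criticality. {\em J. Funct. Anal.} {\bf 254} (2008),
2555--2647.

\bibitem{Fr} J.~Fr\"ohlich. Existence of dressed one electron states in
a class of persistent models. {\em Fortschr. Phys.} {\bf 22} (1974),
159--198.

\bibitem{FP} J.~Fr\"ohlich and A.~Pizzo. Renormalized electron mass in
nonrelativistic QED. {\em Comm. Math. Phys.} {\bf 294} (2010), 439--470.

\bibitem{Fut} S.~Futakuchi. The effective mass of the Pauli-Fierz
electron: a cutoff-independent lower bound and the breakdown of mass
renormalization. Preprint, arXiv:2610.34125 (2026).

\bibitem{Ge} C.~G\'erard. On the existence of ground states for massless
Pauli-Fierz Hamiltonians. {\em Ann. Henri Poincar\'e} {\bf 1} (2000),
443--459.

\bibitem{GLL} M.~Griesemer, E.~H.~Lieb, and M.~Loss. Ground states in
non-relativistic quantum electrodynamics. {\em Invent. Math.} {\bf 145}
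(2001), 557--595.

\bibitem{GK} H.~Grotch and E.~Kazes. Nonrelativistic quantum mechanics
and the anomalous part of the electron $g$ factor. {\em Amer. J. Phys.}
{\bf 45} (1977), 618--623.

\bibitem{KM} M.~K\"onenberg and O.~Matte. The mass shell in the
semi-relativistic Pauli-Fierz model. {\em Ann. Henri Poincar\'e}
{\bf 15} (2014), 863--915.

\bibitem{KMS1} M.~K\"onenberg, O.~Matte, and E.~Stockmeyer. Existence of
ground states of hydrogen-like atoms in relativistic QED I: The
semi-relativistic Pauli-Fierz operator. {\em Rev. Math. Phys.} {\bf 23}
(2011), 375--407.

\bibitem{KMS2} M.~K\"onenberg, O.~Matte, and E.~Stockmeyer. Existence of
ground states of hydrogen-like atoms in relativistic QED II: The no-pair
operator. {\em J. Math. Phys.} {\bf 52} (2011), 123501.

\bibitem{LL} E.~H.~Lieb and M.~Loss. Stability of a model of
relativistic quantum electrodynamics. {\em Comm. Math. Phys.} {\bf 228}
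(2002), 561--588.

\bibitem{Lu} J.~M.~Luttinger. A note on the magnetic moment of the
electron. {\em Phys. Rev.} {\bf 74} (1948), 893--898.

\bibitem{MS} O.~Matte and E.~Stockmeyer. Exponential localization of
hydrogen-like atoms in relativistic quantum electrodynamics.
{\em Comm. Math. Phys.} {\bf 295} (2010), 551--583. (Statement numbers
refer to the arXiv preprint of April 2009.)

\bibitem{MiSp} T.~Miyao and H.~Spohn. Spectral analysis of the
semi-relativistic Pauli-Fierz Hamiltonian. {\em J. Funct. Anal.}
{\bf 256} (2009), 2123--2156.

\bibitem{PST} G.~Panati, H.~Spohn, and S.~Teufel. Space-adiabatic
perturbation theory in quantum dynamics. {\em Phys. Rev. Lett.} {\bf 88}
(2002), 250405.

\bibitem{Sch} J.~Schwinger. On quantum-electrodynamics and the magnetic
moment of the electron. {\em Phys. Rev.} {\bf 73} (1948), 416--417.

\bibitem{Spohn} H.~Spohn. {\em Dynamics of charged particles and their
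radiation field.} Cambridge University Press, Cambridge, 2004.

\bibitem{TS} S.~Teufel and H.~Spohn. Semiclassical motion of dressed
electrons. {\em Rev. Math. Phys.} {\bf 14} (2002), 1--28.

\end{thebibliography}

\end{document}
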